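\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=22truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Ffin}{{\mathcal F}^{\mathrm{fin}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}
\title{A Short Proof of the Conjugate System Formula for\\ Twisted Araki-Woods von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that the generators of a twisted Araki-Woods algebra $\LL_T(H)$ have a conjugate system, including its explicit formula, for every compatible braided crossing symmetric twist with $\|T\|<1$ on a finite dimensional space. We work on tensors with one marked position. There the formula defines a map which vanishes on the ranges of certain right field operators, and the conjugate relation follows because these operators commute with the left ones. No Wick formula or dual system is needed.
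\end{abstract}

\section{Introduction}
Bo\.zejko and Speicher \cite{BS94} and J\o rgensen, Schmitt and Werner \cite{JSW95} deformed the full Fock space over a Hilbert space $\HH$ by a self-adjoint operator $T$ on $\HH\otimes\HH$, the twist. Given a standard subspace $H\subset\HH$, the field operators $X_T(\xi)$ on the deformed space $\FF_T(\HH)$ generate the twisted Araki-Woods algebra $\LL_T(H)$ of Correa da Silva and Lechner \cite{dL22}. Scalar multiples of the tensor flip give the $q$-Gaussian and $q$-Araki-Woods algebras.

Conjugate variables, in the sense of Voiculescu \cite{Voi98}, were obtained for finitely many $q$-Gaussians by Dabrowski \cite{Dab14} when $|q|$ is small, and by Miyagawa and Speicher \cite{MS23} for all $|q|<1$. The latter write a dual system as a sum over partitions, verify its commutation relations, and pass to the adjoint. Their method was carried over to $q$-Araki-Woods algebras in \cite{KSW23} and to mixed $q$-Araki-Woods algebras in \cite{Kum23}. These conjugate variables also enter the recent work \cite{AJW26,KLW26} on simplicity and selflessness of the associated $C^*$-algebras. The theorem for a general twist is due to Yang \cite{Yang23}, and it is the result that we reprove.

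\begin{thm*}
Let $H$ be a standard subspace of a finite dimensional Hilbert space $\HH$, and let $T$ be a compatible braided crossing symmetric twist with $\|T\|<1$. Let $e_1,\dots,e_d$ be any basis of $\HH$, with dual basis $f_1,\dots,f_d$. Then $(X_T(e_1),\dots,X_T(e_d))$ has a conjugate system, given by
\[
\Xi_i=\sum_{n=0}^\infty(-1)^nP_{T,2n+1}^{-1}\sum_{\pi\in B(2n+1)}(W^T_\pi)^*f_i\in\FF_T(\HH),\qquad 1\le i\le d.
\]
\end{thm*}

Here $B(2n+1)$ consists of the matchings of $\{1,\dots,n\}$ with $\{n+2,\dots,2n+1\}$, the point $n+1$ staying single, and $W^T_\pi$ contracts a tensor along the pairs of $\pi$ (Definition \ref{def:W}). For $d\ge2$, Yang combines the theorem with a result of Nelson \cite{Ne17} to show that $\LL_T(H)$ is a factor and to find its type.

The proof in \cite{Yang23} is the only one that we know in this generality. It defines $W^T_\pi$ for all incomplete matchings, shows independence of the order of contraction, and expands Wick products in these operators. It then differentiates the expansion, factors each $W^T_\pi$ around a singleton, and sums the outer factors back into Wick products.

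We avoid these steps by letting operators act on tensors with one marked position. A left field $L(\xi)$ acts like $X_T(\xi)$, except that it never contracts the marked position. A right field $Y(\eta)$ either appends $\eta$ or contracts it with a position to the left of the mark. The signed sums in the theorem define a map $\mu$ from marked tensors to $\HH$, and we have
\begin{equation}\label{eq:idea}
L(\xi)Y(\eta)=Y(\eta)L(\xi),\qquad\qquad \mu\,Y(\eta)=0.
\end{equation}
The first identity only requires exchanging two contractions, and the second restates the recursive definition of $W^T_\pi$. Together they show that $\mu$ replaces whatever initially stands to the right of the mark by its vacuum component. The conjugate relation then follows from the Leibniz rule.

Several ingredients come from earlier work. Summing over the positions of a mark is the familiar derivation associated with the number operator of the $q$-Gaussians; see \cite{Dab14}. The first identity in \eqref{eq:idea} is a variant of the commutation of left and right fields in \cite{dL22}. The elementary relations in Lemma \ref{lem:exchange} appear in \cite[Section 3.3]{Yang23}. The series converges because of the factor $\|T\|^{n(n+1)/2}$ discovered in \cite{MS23}, together with an exponential bound on $\|P_{T,m}^{-1}\|$ due to Bo\.zejko \cite{Bo98}. We prove each of these in the form that we use, and quote only the facts needed to define $\LL_T(H)$ and its $L^2$-space.

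Section 2 fixes the setting. Section 3 introduces marked tensors and establishes \eqref{eq:idea}, and Section 4 deduces the theorem.

\section{Preliminary}
\subsection{Twisted Fock space}
Throughout, $\HH$ is finite dimensional, inner products are linear in the second variable, and $T=T^*\in B(\HH\otimes\HH)$ has norm $q<1$. Write $T_k$ for $T$ acting in positions $k,k+1$ of a tensor power. We assume that $T$ is \emph{braided}: $T_1T_2T_1=T_2T_1T_2$. As $T_k$ and $T_l$ commute when $|k-l|\ge2$, one application of this relation gives
\begin{equation}\label{eq:shift}
(T_aT_{a+1}\cdots T_b)\,T_k=T_{k+1}\,(T_aT_{a+1}\cdots T_b),\qquad a\le k<b.
\end{equation}
Empty products are always the identity. Let $\HH^{\otimes0}=\CC\Omega$ and $P_{T,0}=1$, and on $\HH^{\otimes m}$, $m\geq1$, put
\[
R_{T,m}=1+T_1+T_1T_2+\dots+T_1\cdots T_{m-1},\qquad P_{T,m}=(1\otimes P_{T,m-1})R_{T,m}.
\]
Each $P_{T,m}$ is positive and invertible \cite{BS94}. The space $\FF_T(\HH)$ is the completion of the algebraic direct sum $\Ffin=\bigoplus_{m\ge0}\HH^{\otimes m}$ for $\langle u,v\rangle_T=\sum_m\langle u_m,P_{T,m}v_m\rangle$. Norms and adjoints of maps between tensor powers refer to the untwisted inner product.

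The next estimate is needed only for convergence. It goes back to \cite{Bo98}, and the factorization in its proof to Zagier \cite{Za92}.

\begin{lem}\label{lem:P}
$\|P_{T,m}^{-1}\|\le\kappa^m$, where $\kappa=\prod_{k\ge1}\frac{1+q^k}{1-q^k}<\infty$.
\end{lem}
\begin{proof}
For $m\ge2$ let $U=T_1\cdots T_{m-1}$ and $R'=R_{T,m-1}\otimes1$. From $R_{T,m}=1+T_1(1\otimes R_{T,m-1})$ and \eqref{eq:shift} we get $R_{T,m}U=U+T_1UR'$. Subtracting this from $R_{T,m}=R'+U$ gives
\[
R_{T,m}(1-U)=(1-T_1U)R'.
\]
Hence $\|R_{T,m}^{-1}\|\le\frac{1+q^{m-1}}{1-q^m}\|R_{T,m-1}^{-1}\|$, so $\|R_{T,m}^{-1}\|\le\kappa$ for all $m$. Now use the recursion for $P_{T,m}$.
\end{proof}

\subsection{Twisted Araki-Woods von Neumann algebra}
Let $H\subset\HH$ be a standard subspace, that is, a real subspace with $\HH=H\oplus iH$. The involution $S(h+ih')=h-ih'$ has polar decomposition $S=J\Delta^{1/2}=\Delta^{-1/2}J$. Its adjoint $S^*=J\Delta^{-1/2}$ satisfies $\langle S\xi,\eta\rangle=\langle S^*\eta,\xi\rangle$.

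We assume that $T$ is \emph{compatible}, meaning that it commutes with $\Delta^{it}\otimes\Delta^{it}$ for $t\in\RR$. We also assume that $T$ is \emph{crossing symmetric}: for all $\psi_1,\dots,\psi_4\in\HH$, the entire function
\[
g(t)=\langle\psi_2\otimes\psi_1,(\Delta^{it}\otimes1)T(1\otimes\Delta^{-it})(\psi_3\otimes\psi_4)\rangle
\]
satisfies
\[
g(t+\tfrac i2)=\langle\psi_1\otimes J\psi_4,(1\otimes\Delta^{it})T(\Delta^{-it}\otimes1)(J\psi_2\otimes\psi_3)\rangle,\qquad t\in\RR.
\]
Taking $t=0$ and $(\psi_1,\psi_2,\psi_3,\psi_4)=(\psi,J\xi,\eta,\Delta^{-1/2}\zeta)$, we obtain
\begin{equation}\label{eq:crossing}
\langle S\xi\otimes\psi,T(\eta\otimes\zeta)\rangle=\langle\psi\otimes S^*\zeta,T(\xi\otimes\eta)\rangle,\qquad \psi,\xi,\eta,\zeta\in\HH.
\end{equation}

Let $a(\xi)(\eta\otimes v)=\langle\xi,\eta\rangle v$ be the free annihilation operator. The field operators are given by $X_T(\xi)\Omega=\xi$ and
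\begin{equation}\label{eq:field}
X_T(\xi)v=\xi\otimes v+a(S\xi)R_{T,m}v,\qquad \xi\in\HH,\ v\in\HH^{\otimes m},\ m\ge1.
\end{equation}
They extend to bounded operators on $\FF_T(\HH)$ \cite{BS94}, and $\LL_T(H)$ is the von Neumann algebra they generate. Under our assumptions $\Omega$ is cyclic and separating for it \cite{dL22}. Thus $\varphi=\langle\Omega,\,\cdot\;\Omega\rangle_T$ is a faithful normal state and $L^2(\LL_T(H),\varphi)=\FF_T(\HH)$.

\subsection{Conjugate system}
Fix a basis $e_1,\dots,e_d$ of $\HH$, define $f_1,\dots,f_d$ by $\langle f_i,e_j\rangle=\delta_{i,j}$, and write $X_j=X_T(e_j)$ and $X=(X_1,\dots,X_d)$. The free difference quotients on $\CC\langle x_1,\dots,x_d\rangle$ are the linear maps
\[
\partial_i(x_{j_1}\cdots x_{j_m})=\sum_{s=1}^m\delta_{i,j_s}\,x_{j_1}\cdots x_{j_{s-1}}\otimes x_{j_{s+1}}\cdots x_{j_m}.
\]
Vectors $\Xi_1,\dots,\Xi_d\in\FF_T(\HH)$ form a \emph{conjugate system} for $X$ if, for all $i$ and all polynomials $p$,
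\begin{equation}\label{eq:conj}
\langle\Xi_i,p(X)\Omega\rangle_T=(\varphi\otimes\varphi)\big((\partial_ip)(X)\big).
\end{equation}

\section{Twisted Contractions and Marked Tensors}
\subsection{The twisted contraction operators}
Let $C:\HH\otimes\HH\to\CC$ be the linear form $C(\xi\otimes\eta)=\langle S\xi,\eta\rangle$, and let $C_k:\HH^{\otimes m}\to\HH^{\otimes(m-2)}$ apply it in positions $k,k+1$. The twisted contraction of positions $k<l$ is
\[
C_{k,l}=C_kT_{k+1}\cdots T_{l-1}.
\]
It acts only on positions $k,\dots,l$, and $\|C_{k,l}\|\le\|C\|\,q^{l-k-1}$. In this notation \eqref{eq:field} reads
\begin{equation}\label{eq:X}
X_T(\xi)v=\xi\otimes v+\sum_{l=2}^{m+1}C_{1,l}(\xi\otimes v),\qquad v\in\HH^{\otimes m},\ m\ge0.
\end{equation}

\begin{lem}\label{lem:exchange}
The following hold on $\HH^{\otimes m}$.
\begin{enumerate}[a)]
\item $C_{k,m}=C_{m-1}T_{m-2}\cdots T_k$ for $1\le k<m$.
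\item For distinct $k,l\in\{2,\dots,m-1\}$, the pairs $\{1,l\}$ and $\{k,m\}$ can be contracted in either order:
\[
C_{1,l'}\,C_{k,m}=C_{k',m-2}\,C_{1,l},
\]
where $l'$ is the position of $l$ after deleting $k,m$, and $k'$ is the position of $k$ after deleting $1,l$.
\end{enumerate}
\end{lem}
\begin{proof}
a) The two sides of \eqref{eq:crossing} are $\langle\psi,C_1T_2(\xi\otimes\eta\otimes\zeta)\rangle$ and $\langle\psi,C_2T_1(\xi\otimes\eta\otimes\zeta)\rangle$. Hence $C_kT_{k+1}=C_{k+1}T_k$. This gives $C_{k,m}=C_{k+1,m}T_k$ for $k\le m-2$, and we iterate.

b) If $l<k$, the two contractions act on disjoint sets of positions. If $k<l$, then $l'=l-1$ and $k'=k-1$. Put $U=T_2\cdots T_{l-1}$. Using a), then commuting operators on disjoint positions, and then using \eqref{eq:shift}, we find
\begin{align*}
C_{1,l-1}C_{k,m}&=C_1(T_2\cdots T_{l-2})\,C_{m-1}(T_{m-2}\cdots T_k)\\
&=C_1C_{m-1}(T_{m-2}\cdots T_l)\,U\,(T_{l-2}\cdots T_k)\\
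&=C_1C_{m-1}(T_{m-2}\cdots T_{k+1})\,U.
\end{align*}
By a) this is $C_1C_{k+1,m}U$. Since $k+1\ge3$, it equals $C_{k-1,m-2}C_1U=C_{k-1,m-2}C_{1,l}$.
\end{proof}

\begin{defn}\label{def:W}
Let $B(2n+1)$ be the set of partitions of $\{1,\dots,2n+1\}$ into the singleton $\{n+1\}$ and $n$ pairs $\{k,l\}$ with $k<n+1<l$. For $\pi\in B(2n+1)$, the operator $W^T_\pi:\HH^{\otimes(2n+1)}\to\HH$ contracts the pairs in decreasing order of their right endpoints. That is, $W^T_\pi=1$ if $n=0$, and otherwise
\[
W^T_\pi=W^T_{\pi'}\,C_{k,2n+1},
\]
where $\{k,2n+1\}\in\pi$, and $\pi'\in B(2n-1)$ is obtained by deleting this pair and renumbering.
\end{defn}

Put $V_n=\sum_{\pi\in B(2n+1)}W^T_\pi$. As $\pi\mapsto(\pi',k)$ is a bijection onto $B(2n-1)\times\{1,\dots,n\}$,
\begin{equation}\label{eq:V}
V_0=1,\qquad V_n=V_{n-1}\sum_{k=1}^nC_{k,2n+1}.
\end{equation}
This recursion is all that we use about partitions.

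\begin{rmk}
The definition in \cite{Yang23} permits any order in which each pair comes before the pairs nested inside it; ours is called the right standard order there. All these orders give the same operator. Indeed, any two pairs of $\pi\in B(2n+1)$ are nested or cross, so in a permitted order the pair containing $2n+1$ is preceded only by pairs that cross it. Lemma \ref{lem:exchange} b), tensored with identities, moves it to the front one step at a time, and induction on $n$ finishes the argument.
\end{rmk}

\subsection{Field operators on marked tensors}
Let $\MM=\bigoplus_{m\ge1}\bigoplus_{s=1}^m\HH^{\otimes m}$ be the algebraic direct sum. We write $[z]_s$ for the copy of $z\in\HH^{\otimes m}$ in the summand $(m,s)$, and call it a \emph{marked tensor} of length $m$ with mark at $s$. The mark labels a position, not a vector, so nothing is required of how $T$ mixes the tensor factors. Tensoring and contracting renumber the mark:
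\[
\xi\otimes[z]_s=[\xi\otimes z]_{s+1},\qquad [z]_s\otimes\eta=[z\otimes\eta]_s,\qquad C_{k,l}[z]_s=[C_{k,l}z]_{s'}\quad(s\ne k,l),
\]
where $s'$ is the position of $s$ after deleting $k,l$.

\begin{defn}
For $\xi,\eta\in\HH$, define linear maps $L(\xi),Y(\eta):\MM\to\MM$ and $\mu:\MM\to\HH$ as follows. If $w=[z]_s$ has length $m$, then
\begin{align*}
L(\xi)w&=\xi\otimes w+\sum_{2\le l\le m+1,\ l\ne s+1}C_{1,l}(\xi\otimes w),\\
Y(\eta)w&=w\otimes\eta+\sum_{1\le k<s}C_{k,m+1}(w\otimes\eta),\\
\mu(w)&=\begin{cases}(-1)^nV_nz&\text{if }(m,s)=(2n+1,n+1)\text{ for some }n\ge0,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
\end{defn}

Thus $L(\xi)$ may contract $\xi$ with any unmarked position, $Y(\eta)$ may contract $\eta$ with any position to the left of the mark, and $\mu$ vanishes unless the mark is in the middle.

\begin{prop}\label{prop:key}
For all $\xi,\eta\in\HH$ we have $L(\xi)Y(\eta)=Y(\eta)L(\xi)$ and $\mu\,Y(\eta)=0$.
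\end{prop}
\begin{proof}
Let $w$ be a marked tensor, and let $u=\xi\otimes w\otimes\eta$ have length $m$ and mark at $s$. Let $k$ run over $\{2,\dots,s-1\}$ and $l$ over $\{2,\dots,m-1\}\setminus\{s\}$. By definition,
\begin{align*}
L(\xi)Y(\eta)w&=\Big(1+C_{1,m}+\sum_lC_{1,l}+\sum_kC_{k,m}+\sum_{k\ne l}C_{1,l'}C_{k,m}\Big)u,\\
Y(\eta)L(\xi)w&=\Big(1+C_{1,m}+\sum_lC_{1,l}+\sum_kC_{k,m}+\sum_{k\ne l}C_{k',m-2}C_{1,l}\Big)u.
\end{align*}
The last sums agree term by term. The tensors are equal by Lemma \ref{lem:exchange} b), and in both the mark is at the position of $s$ after deleting $1,k,l,m$.

For the second identity, write $w\otimes\eta=[z]_{n+1}$. It has $n$ positions to the left of the mark and some number $r\ge1$ to the right. Each contraction in $Y(\eta)w$ removes one position on each side. So if $r\ne n$, then $\mu$ vanishes on every term of $Y(\eta)w$. If $r=n$, then \eqref{eq:V} gives
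\[
\mu(Y(\eta)w)=(-1)^nV_nz+(-1)^{n-1}V_{n-1}\sum_{k=1}^nC_{k,2n+1}z=0.\qedhere
\]
\end{proof}

\section{Computation for the Conjugate System}
\subsection{A formula for $(\varphi\otimes\varphi)\circ\partial_i$}
Write $L_j=L(e_j)$ and $L=(L_1,\dots,L_d)$. We extend the notation $[\zeta\otimes v]_1$ linearly to $v\in\Ffin$, with $\zeta\otimes\Omega=\zeta$.

\begin{lem}\label{lem:factor}
For every polynomial $p$, every $\zeta\in\HH$ and every $v\in\Ffin$,
\[
\mu\big(p(L)[\zeta\otimes v]_1\big)=\varphi(p(X))\,\langle\Omega,v\rangle_T\,\zeta.
\]
\end{lem}
\begin{proof}
By linearity we may assume that $v=v'\otimes\eta$ with $\eta\in\HH$, or that $v=\Omega$.

In the first case $[\zeta\otimes v]_1=Y(\eta)[\zeta\otimes v']_1$, because no position lies to the left of the mark. Proposition \ref{prop:key} gives $\mu\,p(L)Y(\eta)=\mu\,Y(\eta)p(L)=0$, so both sides vanish.

For the second case, note that by \eqref{eq:X} the operator $L_j$ acts as $X_j\otimes1$ on tensors marked in the last position, and keeps the mark last. Thus $p(L)[\zeta]_1$ is $(p(X)\Omega)\otimes\zeta$ with each homogeneous component marked in the last position. The map $\mu$ retains only the component of length one, which is $\varphi(p(X))\zeta$.
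\end{proof}

Define $\nabla:\Ffin\to\MM$ by $\nabla\Omega=0$ and $\nabla z=\sum_{s=1}^m[z]_s$ for $z\in\HH^{\otimes m}$.

\begin{prop}\label{prop:formula}
For every polynomial $p$ and $1\le i\le d$,
\[
\big\langle f_i,\mu\nabla(p(X)\Omega)\big\rangle=(\varphi\otimes\varphi)\big((\partial_ip)(X)\big).
\]
\end{prop}
\begin{proof}
We have the Leibniz rule
\[
\nabla(X_T(\xi)v)=[\xi\otimes v]_1+L(\xi)\nabla v.
\]
Indeed, if $z=\xi\otimes v\in\HH^{\otimes m}$, then both sides equal $\sum_s[z]_s+\sum_{l=2}^m\sum_{s\ne1,l}C_{1,l}[z]_s$. Iterating,
\[
\nabla(X_{j_1}\cdots X_{j_m}\Omega)=\sum_{s=1}^mL_{j_1}\cdots L_{j_{s-1}}\big[e_{j_s}\otimes X_{j_{s+1}}\cdots X_{j_m}\Omega\big]_1.
\]
By Lemma \ref{lem:factor}, the image of this vector under $\mu$ is
\[
\sum_{s=1}^m\varphi(X_{j_1}\cdots X_{j_{s-1}})\,\varphi(X_{j_{s+1}}\cdots X_{j_m})\,e_{j_s}.
\]
Taking the inner product with $f_i$ proves the claim for monomials, and hence for all $p$.
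\end{proof}

\subsection{The concrete formula for the conjugate system}
It remains to represent the functional $\langle f_i,\mu\nabla(\cdot)\rangle$ by a vector. Since $V_n^*=\sum_{\pi\in B(2n+1)}(W^T_\pi)^*$, the following is the theorem of the introduction.

\begin{thm}
For $1\le i\le d$, the series $\Xi_i=\sum_{n\ge0}(-1)^nP_{T,2n+1}^{-1}V_n^*f_i$ converges absolutely in $\FF_T(\HH)$, and $(\Xi_1,\dots,\Xi_d)$ is a conjugate system for $(X_T(e_1),\dots,X_T(e_d))$.
\end{thm}
\begin{proof}
We have $\sum_{k=1}^n\|C_{k,2n+1}\|\le\|C\|\sum_{k=1}^nq^{2n-k}\le\|C\|\,q^n/(1-q)$. Therefore \eqref{eq:V} and Lemma \ref{lem:P} give, for $n\ge1$,
\[
\big\|P_{T,2n+1}^{-1}V_n^*f_i\big\|_T\le\|P_{T,2n+1}^{-1}\|^{1/2}\,\|V_n\|\,\|f_i\|\le\kappa^{1/2}\Big(\frac{\kappa\|C\|}{1-q}\Big)^nq^{n(n+1)/2}\,\|f_i\|,
\]
which is summable because $q<1$.

For $z\in\HH^{\otimes(2n+1)}$, only the middle mark contributes to $\mu\nabla z$, so
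\[
\langle\Xi_i,z\rangle_T=(-1)^n\langle f_i,V_nz\rangle=\langle f_i,\mu\nabla z\rangle.
\]
For $z$ of even length, $\langle\Xi_i,z\rangle_T$ and $\mu\nabla z$ are both zero. Hence $\langle\Xi_i,z\rangle_T=\langle f_i,\mu\nabla z\rangle$ for all $z\in\Ffin$. Taking $z=p(X)\Omega$ and applying Proposition \ref{prop:formula} yields \eqref{eq:conj}.
\end{proof}

\end{document}
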